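\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title[Free resolutions of Schubert singularities]{Free resolutions of Schubert
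singularities of hook type, and an obstruction in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the modules in the minimal free resolution of any variety of
complex matrices defined by rank conditions along a hook. This class contains
the Schubert singularities resolved by Kummini, Lakshmibai, Sastry and Seshadri,
and all singularities of Grassmannian Schubert varieties with two corners. The
answer is a sum, without signs, of simple $\mathfrak{gl}(a|b)$-modules. We also
prove that the syzygies of arbitrary Grassmannian Schubert singularities realize
the cohomology of every finite simplicial complex. Hence their multigraded Betti
numbers have no combinatorial formula, even with signs, unless
$\mathsf{PP}=\mathsf{PSPACE}$.
\end{abstract}

\maketitle

\section{Introduction}

Lascoux~\cite{La} found the syzygies of the variety of complex matrices of
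bounded rank. This variety is an open piece of a Schubert variety in a
Grassmannian, and it is a long-standing problem to find the syzygies of other
Schubert singularities; see~\cite[Section~6]{WY}. We work over $\C$ throughout.

Let $N=m+n$. For $w=(w_1<\dots<w_n)$, let $X(w)\subseteq\Gr(n,\C^N)$ be the
corresponding Schubert variety and $Y(w)$ its intersection with the opposite big
cell. That cell is the space of $m\times n$ matrices; let $R$ be its coordinate
ring. The variety $Y(w)$ is defined by bounding the ranks of initial sets of rows
and of initial sets of columns. Kummini, Lakshmibai, Sastry and
Seshadri~\cite{KLSS} gave an algorithm for the modules in the minimal $R$-free
resolution of $\C[Y(w)]$ when $w$ lies in one of the sets
\[
\mathcal W_r=\{(n-r+1,\dots,n,w_{r+1},\dots,w_{n-1},N)\}.
\]
For these $w$, only row conditions occur.

We treat the larger class of \emph{hook varieties}
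(Definition~\ref{def:hook}). Here one fixes $a$ and $b$ and bounds, arbitrarily,
the ranks of the upper-left blocks of sizes $a\times j$ for $j\ge b$ and
$i\times b$ for $i\ge a$. The varieties of~\cite{KLSS} arise from $a=0$. The class
also describes, at \emph{every} point, each $X(w)$ that is cut out by two Schubert
conditions. Our main result, Theorem~\ref{thm:main}, is a closed formula for the
modules in the minimal free resolution of a hook variety $Y$. It has the form
\[
\Tor^R_*(\C[Y],\C)\;\cong\;\bigoplus_{(\sigma,\tau,\nu)}L(\nu),
\]
where $\sigma$ and $\tau$ are certain sequences of sets, $\nu$ is a cap diagram,
and $L(\nu)$ is a simple $\mathfrak{gl}(a|b)$-module lying in an explicitly given
linear strand.

One would most like such a formula for all $Y(w)$. Our second result,
Theorem~\ref{thm:universal}, is an obstruction. Given a graph $\Gamma$ with
independence complex $\Delta(\Gamma)$, we construct in polynomial time a $w$, an
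integer $c$, and an irreducible representation $\Pi$ of a group $H$ of symmetries
of $Y(w)$, such that
\[
\Hom_H\bigl(\Pi,\Tor^R_{c-i}(\C[Y(w)],\C)\bigr)\;\cong\;
\widetilde H^i(\Delta(\Gamma);\C)\qquad\text{for all }i.
\]
It follows that the multigraded Betti numbers of the $Y(w)$ are not a difference
of two counting functions, unless $\mathsf{PP}=\mathsf{PSPACE}$
(Corollary~\ref{cor:hard}).

The proof of the formula has two steps. In the first, we use the
Kempf--Lascoux--Weyman technique and push forward along a flag one subspace at a
time, as in~\cite[Section~5]{KLSS}. For $a=0$ this finishes the computation. When
both arms of the hook are present, it leaves bundles on a product of two
Grassmannians that are not completely reducible. In the second step, we view these
bundles as living on a flag supervariety of $\GL(a|b)$ and find the composition
factors of their cohomology.

That $\mathfrak{gl}(m|n)$ acts on the strands of Lascoux's resolution was found by
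Pragacz, Akin and Weyman~\cite{PW,AW}; see also~\cite{Sa,RW}. The idea of relating
syzygies to the cohomology of flag supervarieties is due to Sam and
Snowden~\cite{SS}. Our second step adapts the resolutions by Kac modules and the
translation arguments of~\cite{Se,GS} to the non-dominant weights that we meet.
Varieties with two rank conditions as above are, up to an affine factor, orbit
closures for a quiver of type $A_4$. Resolutions of orbit closures have been
studied in type $A_3$~\cite{Su,Lo}, and for ``one-step'' orbits, where the bundles
are completely reducible~\cite{LW}. The regularity is known for all patches of
Grassmannian Schubert varieties~\cite{RRW}.

Section~\ref{sec:prelim} fixes notation and recalls the results that we use.
Hook varieties are introduced in Section~\ref{sec:hook}. The two steps occupy
Sections~\ref{sec:res} and~\ref{sec:coh}, and Section~\ref{sec:ex} has examples.
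Section~\ref{sec:all} deals with arbitrary $w$. Section~\ref{sec:rem} records
further cases covered by the formula and says what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Write $[p]=\{1,\dots,p\}$. The Schur functor of a weakly decreasing integer
sequence $\lambda$ is $\Sc_\lambda$, and $\lambda^t$ is the conjugate of a
partition $\lambda$. Let $e_i$ and $f_j$ be the standard bases of $\C^m$ and
$\C^n$, and let $R=\Sym(\C^m\otimes\C^n)$. A matrix $D$ is a linear form on
$\C^m\otimes\C^n$, and $D[i,j]$ is its upper-left $i\times j$ block. Varieties
carry their reduced structure. The $j$th \emph{strand} of a cone $Y$ of matrices is
\[
\cT^j(Y)=\bigoplus_i\Tor_i^R(\C[Y],\C)_{i+j}.
\]
Given $a\le m$ and $b\le n$, we write $\C^m=E\oplus E'$ and $\C^n=F\oplus F'$, where
$E=\langle e_1,\dots,e_a\rangle$, $F=\langle f_1,\dots,f_b\rangle$, and $E',F'$ are
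spanned by the remaining basis vectors.

\subsection{Schubert varieties and their patches}\label{sec:patch}
We have $X(w)=\{W:\dim W\cap\C^{w_i}\ge i\text{ for all }i\}$. Call $i$ a
\emph{corner} of $w$ if $w_i<m+i$, and either $i=n$ or $w_{i+1}>w_i+1$. The
conditions at the corners imply all the others.

For an $n$-subset $S\subseteq[N]$, the graphs $W$ of maps
$D:\C^S\to\C^{[N]\setminus S}$ form an affine chart of the Grassmannian. Its
intersection with $X(w)$ is the \emph{patch} $Y_S(w)$. The patches cover $X(w)$,
and $Y(w)=Y_{[n]}(w)$. List the columns of $D$ in increasing order and the rows in
decreasing order. Then
\begin{equation}\label{eq:patch}
W\cap\C^p\cong\ker D[m-p+j,\,j],\qquad j=|S\cap[p]|.
\end{equation}
So each corner bounds the rank of one upper-left block. For $S=[n]$, the blocks
in~\eqref{eq:patch} are the $D[m,j]$ and the $D[i,n]$. A non-empty intersection of
Schubert varieties in a Grassmannian is a Schubert variety. Hence any system of
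rank bounds on the $D[m,j]$ and $D[i,n]$ defines some $Y(w)$.

Schubert varieties in flag varieties have rational singularities. A globally
generated line bundle on the flag variety has no higher cohomology on them, and
restriction of its sections is surjective~\cite[Sections~3.1 and~3.4]{BK}.

\subsection{Homogeneous bundles}
Fix $0\le k\le\min(a,b)$ and put $\mathcal G=\Gr(a-k,E)\times\Gr(b-k,F)$. Let
$U\subseteq E$ and $U'\subseteq F$ be the tautological sub-bundles, with quotients
$Q$ and $Q'$. Set
\[
\xi_0=\ker(E\otimes F\to Q\otimes Q').
\]

We label Schur functors by finite sets $\{x_1>x_2>\cdots\}$ of integers. If
$U_1\subseteq E$ is a sub-bundle of corank $r$ and $A$ is such a set of size $a-r$,
put
\[
U_1(A)=\Sc_\lambda U_1,\qquad\lambda_i=x_i+i+r-k-1 .
\]
The trivial bundle corresponds to $\{k-a+1,\dots,k-r\}$. Taking $r=0$ defines
$E(A)$. For a set $I$ of size $k$, put $Q(I)=\Sc_\delta Q$ with
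$\delta_i=x_i+i-k-1$, and $\|I\|=\sum\delta_i$. We use the same notation for $F$.
Let $\inv(I,A)=\#\{(x,y)\in I\times A:x<y\}$.

In these terms the rules of Pieri, Cauchy and Bott~\cite[Chapters~2 and~4]{We} read
as follows.
\begin{itemize}
\item[(P)] $U_1(A)\otimes\bigwedge^cU_1=\bigoplus U_1(A')$, over the sets $A'$
obtained by adding $1$ to $c$ elements of $A$ while keeping all elements distinct.
Tensoring with $U_1^*$ similarly subtracts $1$ from one element.
\item[(C)] $\Sym^l(Q\otimes Q')=\bigoplus Q(I)\otimes Q'(I)$, over the $k$-subsets
$I\subset\Z_{>0}$ with $\|I\|=l$.
\item[(B)] On $\Gr(a-k,E)$, the bundle $Q(I)\otimes U(A)$ has no cohomology if $I$
meets $A$. Otherwise its only cohomology is $E(A\cup I)$, in degree $\inv(I,A)$.
\item[(B$'$)] Let $U_1\subseteq U_2\subseteq E$ have coranks $r\ge r'$, and let
$J=\{k-r+1,\dots,k-r'\}$. Along the Grassmann bundle that forgets $U_1$, all direct
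images of $U_1(A)$ vanish if $J$ meets $A$. Otherwise the only one is
$U_2(A\cup J)$, in degree $\inv(J,A)$.
\end{itemize}

\subsection{Representations of $\GL(a|b)$}
Let $V$ be the superspace with even part $E^*$ and odd part $F$. Let $G=\GL(V)$,
with even subgroup $G_0=\GL(E)\times\GL(F)$. The odd part of its Lie superalgebra
is the sum of $\mathfrak g_{-1}=E\otimes F$ and $\mathfrak g_1=(E\otimes F)^*$. We
ignore parity shifts. Modules are graded by the action of the centre of $\GL(E)$,
with $E$ in degree $1$.

A \emph{diagram} is a pair $\nu=(\nu_E,\nu_F)$ of subsets of $\Z$ of sizes $a$ and
$b$. Its Kac module is, as a $G_0$-module,
\[
K(\nu)=E(\nu_E)\otimes F(\nu_F)\otimes\textstyle\bigwedge^\bullet(E\otimes F).
\]
It has a unique simple quotient $L(\nu)$, whose part of lowest degree is
$E(\nu_E)\otimes F(\nu_F)$. The $L(\nu)$ are all the simple $G$-modules. In
particular, the character of a module determines its composition factors.

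The \emph{core} of $\nu$ is the function $1_{\nu_E}-1_{\nu_F}$ on $\Z$. Simple
modules with different cores have different central characters, so every module
splits as a direct sum according to cores~\cite[Sections~3 and~5]{GS}.

An integer is a \emph{cross} of $\nu$ if it lies in both sets, and \emph{vacant} if
it lies in neither. Take the crosses from left to right, and join each by a
\emph{cap} to the nearest vacant integer on its left that has not yet been used.
Caps do not intersect. Every integer under a cap is either in the support of the
core or an end of a smaller cap. These are the diagrams of Brundan and
Stroppel~\cite{BS}; ours differ from those of~\cite{MS} by $x\mapsto k+1-x$.

\begin{theorem}[{Brundan~\cite{Br1}; see~\cite[Theorem~3.3]{MS}}]\label{thm:kac}
The multiplicity of $L(\nu)$ in $K(\kappa)$ is $1$ if $\kappa$ is obtained from
$\nu$ by moving some crosses (possibly none) to the other ends of their caps. It is
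$0$ otherwise.
\end{theorem}

Inverting this gives
\begin{equation}\label{eq:char}
\ch L(\nu)=\sum(-1)^l\ch K(\nu_l),
\end{equation}
summed over all chains $\nu=\nu_0,\nu_1,\dots,\nu_l$ in which $\nu_{i-1}$ is
obtained from $\nu_i$ by moving at least one cross in this way. The sum is finite in
each degree. A finite closed formula is given in~\cite{SZ}.

\section{Properties of hook varieties}\label{sec:hook}

\begin{definition}\label{def:hook}
Let $0\le a\le m$ and $0\le b\le n$, and take integers
\[
0\le k=r_b\le r_{b+1}\le\dots\le r_n\le a,\qquad k=s_a\le s_{a+1}\le\dots\le s_m\le b.
\]
The associated \emph{hook variety} is
\[
Y=\{D:\ \rk D[a,j]\le r_j\ \ (b\le j\le n),\quad \rk D[i,b]\le s_i\ \ (a\le i\le m)\}.
\]
\end{definition}

Any system of rank bounds on these blocks can be put in this form, because a bound
on a block is also a bound on its sub-blocks.

\begin{proposition}\label{prop:class}
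The following are hook varieties:
\begin{enumerate}
\item[(a)] $Y(w)$, for $w\in\mathcal W_r$;
\item[(b)] every non-empty patch $Y_S(w)$, if $w$ has at most two corners.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) every corner has $w_i\ge n$, so only blocks $D[i,n]$ occur. Take $a=0$ and
$b=n$. For (b), note that as $p$ increases, the block in~\eqref{eq:patch} loses rows
and gains columns. Two such blocks are therefore $D[i,b]$ and $D[a,j]$ with
$i\ge a$ and $j\ge b$.
\end{proof}

Fix a hook variety $Y$. Let $\mathcal B$ be the variety of pairs of flags
\[
U_n\subseteq\dots\subseteq U_b=U\subseteq E,\qquad
U'_m\subseteq\dots\subseteq U'_a=U'\subseteq F,
\]
where $U_j$ has codimension $r_j$ and $U'_i$ has codimension $s_i$. It maps to
$\mathcal G$. Define a sub-bundle of the trivial bundle $\C^m\otimes\C^n$ by
\begin{equation}\label{eq:xi}
\xi=\xi_0\oplus\bigoplus_{j>b}(U_j\otimes f_j)\oplus\bigoplus_{i>a}(e_i\otimes U'_i),
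\end{equation}
and let $\eta$ be the quotient.

\begin{proposition}\label{prop:model}
A matrix lies in $Y$ if and only if it annihilates some fibre of $\xi$. Moreover,
$\Sym\eta$ has no higher cohomology, and $R\to H^0(\mathcal B,\Sym\eta)$ is
surjective.
\end{proposition}

\begin{proof}
We have $\xi_0=U\otimes F+E\otimes U'$. So $D$ annihilates a fibre exactly when each
$U_j$ lies in the left kernel of $D[a,j]$ and each $U'_i$ lies in the right kernel
of $D[i,b]$. These kernels form two chains. Such flags exist if and only if the
kernels are large enough, that is, $D\in Y$.

By the Cauchy formula, $R\otimes\cO\to\Sym\eta$ is a direct sum of products of a map
\[
\bigotimes_{j\ge b}\Sc_{\kappa_j}E\to\bigotimes_{j\ge b}\Sc_{\kappa_j}(E/U_j),
\]
for partitions $\kappa_j$, with a similar map for $F$. Forget $U_b,U_{b+1},\dots,U_n$
in this order, and put $U_{n+1}=0$. By the Borel--Weil theorem, a non-zero
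$\Sc_\kappa(E/U_j)$ has direct image $\Sc_\kappa(E/U_{j+1})$ and no higher direct
images. At each stage, decompose the product of the factors involving $E/U_j$ into
Schur functors. Its derived direct image is then a quotient of the same product
formed with $E/U_{j+1}$, in degree zero. Both assertions follow by induction.
\end{proof}

\section{Free resolutions}\label{sec:res}

\subsection*{The geometric technique}
We use the following form of~\cite[Theorem~5.1.2]{We}.

\begin{theorem}\label{thm:KLW}
Let $\xi$ be a sub-bundle of the trivial bundle $\C^m\otimes\C^n$ on a projective
variety $\mathcal B$, with quotient $\eta$. Let $Y$ be the variety of matrices that
annihilate some fibre of $\xi$. Suppose that $\Sym\eta$ has no higher cohomology and
that $R\to H^0(\mathcal B,\Sym\eta)$ is surjective. Then, equivariantly,
\[
\Tor_i^R(\C[Y],\C)_{i+j}\cong H^j(\mathcal B,\textstyle\bigwedge^{i+j}\xi).
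\]
\end{theorem}

Indeed, the hypotheses say that $R\Gamma(\Sym\eta)=\C[Y]$. The Koszul complex
$\bigwedge^\bullet\xi\otimes R$ resolves $\Sym\eta$, and its differential vanishes
after applying $-\otimes_R\C$. Neither smoothness nor birationality is needed.

\subsection*{Reduction to two Grassmannians}
We return to a hook variety $Y$. For sets $A,B\subset\Z$ of sizes $a-k$ and $b-k$,
put
\[
M(A,B)=U(A)\otimes U'(B),\qquad
\mathcal H^j(A,B)=H^j\bigl(\mathcal G,\,M(A,B)\otimes\textstyle\bigwedge^\bullet\xi_0\bigr).
\]

\begin{definition}\label{def:walk}
Let $J_j=\{k-r_j+1,\dots,k-r_{j-1}\}$ for $b<j\le n$. A \emph{column walk} is a
sequence of sets $\sigma=(A_n,A'_n,A_{n-1},\dots,A'_{b+1},A_b)$ such that
\begin{itemize}
\item $A_n=\{k-a+1,\dots,k-r_n\}$;
\item $A'_j$ is obtained by adding $1$ to some number $c_j\ge0$ of elements of $A_j$,
keeping all elements distinct;
\item $A'_j$ is disjoint from $J_j$, and $A_{j-1}=A'_j\cup J_j$.
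\end{itemize}
Put $A(\sigma)=A_b$, $\ell(\sigma)=\sum_j\inv(J_j,A'_j)$ and $|\sigma|=\sum_jc_j$.
Let $\C_\sigma$ be the character $(c_{b+1},\dots,c_n)$ of the diagonal torus of
$\GL(F')$. A \emph{row walk} $\tau$, with its data $B(\tau)$, $\ell(\tau)$, $|\tau|$
and $\C_\tau$, is defined in the same way with $(b,a,m,s_i,E')$ in place of
$(a,b,n,r_j,F')$.
\end{definition}

\begin{theorem}\label{thm:stepone}
We have
\[
\cT^j(Y)\cong\bigoplus_{\sigma,\tau}
\mathcal H^{j-\ell(\sigma)-\ell(\tau)}\bigl(A(\sigma),B(\tau)\bigr)
\otimes\C_\sigma\otimes\C_\tau .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:model} and Theorem~\ref{thm:KLW},
$\cT^j(Y)=H^j(\mathcal B,\bigwedge^\bullet\xi)$. Factor $\bigwedge^\bullet\xi$
according to~\eqref{eq:xi}, and forget $U_n,U_{n-1},\dots,U_{b+1}$ in this order. We
start from the trivial bundle $U_n(A_n)$. Just before $U_j$ is forgotten, we have a
direct sum of shifts of bundles $U_j(A_j)\otimes\bigwedge^\bullet(U_j\otimes f_j)$,
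tensored with factors that do not involve $U_j$. Rule (P) splits these into bundles
$U_j(A'_j)$. By (B$'$), the derived direct image of $U_j(A'_j)$ is zero if $A'_j$
meets $J_j$, and is $U_{j-1}(A_{j-1})$ in degree $\inv(J_j,A'_j)$ otherwise. The
surviving summands are thus indexed by column walks. Now do the same for the flag in
$F$.
\end{proof}

\section{Cohomology of homogeneous vector-bundles}\label{sec:coh}

It remains to compute $\mathcal H^j(A,B)$. The answer involves the following
diagrams.

\begin{definition}\label{def:adapted}
Consider these conditions on a diagram $\nu$:
\begin{enumerate}
\item[(i)] its core is $1_A-1_B$;
\item[(ii)] every element of $A\cap B$ is an end of a cap, and no cap has both ends
in $A\cap B$.
\end{enumerate}
If they hold, there are $k+|A\cap B|$ caps, and exactly $k$ of them have no end in
$A\cap B$. Call these caps \emph{free}. We say that $\nu$ is \emph{adapted} to
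$(A,B)$ if, in addition,
\begin{enumerate}
\item[(iii)] every free cap has left end $\le0$ and right end $\ge1$.
\end{enumerate}
In that case let $I$ be the set of right ends of the free caps, and put
\[
d(\nu;A,B)=\|I\|+\inv(I,A)+\inv(I,B).
\]
\end{definition}

\begin{proposition}\label{prop:coh}
As a $G_0$-module, $\mathcal H^j(A,B)$ is the direct sum of the $L(\nu)$, each taken
once, for $\nu$ adapted to $(A,B)$ with $d(\nu;A,B)=j$.
\end{proposition}

We use derived induction for algebraic supergroups: its long exact sequences, the
tensor identity, transitivity, and its description as sheaf cohomology.
See~\cite[Section~2]{Br2} and~\cite[Sections~3 and~4]{GS}.

Fix a point $(U,U')$ of $\mathcal G$, and let $P\subseteq G$ be the stabilizer of the
flag
\[
U'\subseteq Q^*\oplus F\subseteq V .
\]
The successive quotients are $U'$, $\bar V=Q^*\oplus Q'$ and $U^*$. So $M(A,B)$ is a
$P$-module, and $G_0/P_0=\mathcal G$. The odd part of the Lie superalgebra of $P$ is
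$\mathfrak g_{-1}\oplus(Q\otimes Q')^*$. Hence the conormal bundle of $\mathcal G$ in
$G/P$ is $\xi_0$.

The sheaf on $G/P$ associated with $M(A,B)$ is therefore filtered, with quotients
$M(A,B)\otimes\bigwedge^p\xi_0$. The centre of $\GL(E)$ acts trivially on
$\mathcal G$ and by distinct characters on these quotients, so the filtration splits
$G_0$-equivariantly. Thus
\[
\mathcal H^j(A,B)\cong R^j\Ind_P^GM(A,B).
\]
We shall find the composition factors of this $G$-module.

\begin{lemma}\label{lem:ss}
\leavevmode
\begin{enumerate}
\item[(a)] There is a spectral sequence of $G$-modules converging to
$\mathcal H^*(A,B)$ whose first page has one summand for each $k$-subset
$I\subset\Z_{>0}\setminus(A\cup B)$. This summand lies in total degree
$\|I\|+\inv(I,A)+\inv(I,B)$ and has the composition factors of $K(A\cup I,B\cup I)$.
\item[(b)] Every composition factor of $R^j\Ind_P^G(M(A,B)\otimes\bar V^*)$ has core
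$1_A-1_B+1_{\{1\}}-1_{\{0\}}$. With $\bar V$ in place of $\bar V^*$, the core is
$1_A-1_B-1_{\{1\}}+1_{\{0\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G^-=G_0\ltimes\mathfrak g_{-1}$ and $P^-=P\cap G^-$. The quotients $G/G^-$ and
$P/P^-$ are purely odd, so $\Ind_{G^-}^G$ and $\Ind_{P^-}^P$ are exact. On
characters, the first is multiplication by $\bigwedge^\bullet(E\otimes F)$. Also
$G^-/P^-=\mathcal G$.

For $k$-subsets $I,I'$ of $\Z$, let $\nabla(I,I')=\Ind_{P^-}^P(Q(I)\otimes Q'(I'))$,
where $\mathfrak g_{-1}$ acts trivially on the inducing module. This is inflated from
a $\GL(\bar V)$-module with the character of the Kac module of $(I,I')$. By the tensor
identity and transitivity,
\[
R\Ind_P^G\bigl(M(A,B)\otimes\nabla(I,I')\bigr)
=\Ind_{G^-}^GR\Gamma\bigl(\mathcal G,\,M(A,B)\otimes Q(I)\otimes Q'(I')\bigr).
\]
By (B), this vanishes unless $I\cap A=I'\cap B=\emptyset$. In that case it lies in
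degree $\inv(I,A)+\inv(I',B)$ and has the character of $K(A\cup I,B\cup I')$.

The de Rham complex of $P/P^-$ is the Koszul complex
$\bigwedge^\bullet(Q\otimes Q')\otimes\Sym^\bullet(Q\otimes Q')$. It is a right
resolution of the trivial $P$-module, with $l$th term
$\Ind_{P^-}^P\Sym^l(Q\otimes Q')$. By (C), this term is the sum of the $\nabla(I,I)$
with $I\subset\Z_{>0}$ and $\|I\|=l$. Tensoring with $M(A,B)$ and inducing gives (a).

For (b) we may assume $k\ge1$. The $\GL(\bar V)$-module $\bar V^*$ is simple with
lowest part $Q'^*$. Its diagram is $([k],\{0,2,\dots,k\})$, so its core is
$1_{\{1\}}-1_{\{0\}}$. Tensor the de Rham complex with $\bar V^*$ and take the direct
summand with this core. We get a resolution of $\bar V^*$ by modules filtered by
$\nabla(I,I')$ with $1_I-1_{I'}=1_{\{1\}}-1_{\{0\}}$. The displayed formula now gives
the claim. The case of $\bar V$ is the same.
\end{proof}

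\begin{proof}[Proof of Proposition~\ref{prop:coh}]
By Theorem~\ref{thm:kac}, $L(\nu)$ occurs in $K(A\cup I,B\cup I)$ if and only if
$\nu$ satisfies (i) and (ii) and $I$ consists of one end of each free cap. It then
occurs once. By Lemma~\ref{lem:ss}(a), every composition factor of
$\mathcal H^*(A,B)$ satisfies (i) and (ii).

If $\nu$ is adapted, exactly one such $I$ is contained in $\Z_{>0}$, namely the set of
right ends. So $L(\nu)$ occurs exactly once on the first page, and it survives in
degree $d(\nu;A,B)$.

We must still show that every composition factor satisfies (iii). Suppose that
$L(\nu)$ occurs in $\mathcal H^j(A,B)$ and has a free cap $\mathsf c$ whose ends are
both $\le0$ or both $\ge1$. Among all such $(A,B,\nu)$, choose one for which the sum of
the lengths of all caps is least. Take an innermost cap lying under $\mathsf c$ or equal
to it, with ends $x<y$. Then $x\ne0$ and $x$ is vacant. The integer $x+1$ is either the
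cross $y$ or in the support of the core.

Suppose first that $x+1\in\nu_F$. Let $\nu'$ be obtained by replacing $x+1$ by $x$ in
$\nu_F$. Its core is $1_A-1_B+1_{\{x+1\}}-1_{\{x\}}$. The cap $(x,y)$ disappears if
$y=x+1$, and shrinks to $(x+1,y)$ otherwise. The other caps do not change.

The part of lowest degree of $L(\nu)\otimes V^*$ is
$E(\nu_E)\otimes F(\nu_F)\otimes F^*$. By (P) it contains $E(\nu'_E)\otimes F(\nu'_F)$.
Hence $L(\nu')$ is a composition factor of $L(\nu)\otimes V^*$, and so of
\[
\mathcal H^j(A,B)\otimes V^*=R^j\Ind_P^G\bigl(M(A,B)\otimes V^*\bigr).
\]
The $P$-module $V^*$ is filtered by $U$, $\bar V^*$ and $U'^*$. So $M(A,B)\otimes V^*$
is filtered by $M(A,B)\otimes\bar V^*$ and by modules $M(A',B')$, where either some
$z\in A$ is replaced by $z+1$, or some $z+1\in B$ is replaced by $z$. Now compare cores.
Since $x\ne0$, Lemma~\ref{lem:ss}(b) excludes the piece with $\bar V^*$. Therefore
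$L(\nu')$ occurs in some $\mathcal H^j(A',B')$ with $z=x$.

If $\mathsf c\ne(x,y)$, its ends lie outside $\{x,x+1\}$. So it is a free cap of $\nu'$
for $(A',B')$, contradicting minimality.

If $\mathsf c=(x,y)$, then $x,y\notin A\cup B$. The replacement must then be that of
$x+1\in B$ by $x$, and in particular $y>x+1$. Since $x+1,y\notin B'$, the cap $(x+1,y)$
is free for $(A',B')$. It violates (iii), which again contradicts minimality.

Finally, if $x+1\notin\nu_F$, then $x+1\in\nu_E$. The same argument applies with $V$ in
place of $V^*$ and with the roles of $(E,A)$ and $(F,B)$ exchanged.
\end{proof}

Theorem~\ref{theorem:dummy} below is stated with $L(\nu)_p$ denoting the part of
$L(\nu)$ of degree $p$. It follows at once from Theorem~\ref{thm:stepone} and
Proposition~\ref{prop:coh}.

\begin{theorem}\label{thm:main}\label{theorem:dummy}
Let $Y$ be a hook variety. Let $(\sigma,\tau,\nu)$ range over the triples consisting of
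a column walk, a row walk and a diagram adapted to $(A(\sigma),B(\tau))$. For each triple
put
\[
j=\ell(\sigma)+\ell(\tau)+d\bigl(\nu;A(\sigma),B(\tau)\bigr).
\]
Then the $i$th module in the minimal free resolution of $\C[Y]$ is
\[
\mathbf F_i\cong\bigoplus_{(\sigma,\tau,\nu)}
L(\nu)_{i+j-|\tau|}\otimes\C_\sigma\otimes\C_\tau\otimes R(-i-j),
\]
equivariantly for $\GL(E)\times\GL(F)$ and the torus that scales the remaining rows and
columns. This applies to $Y(w)$ for $w\in\mathcal W_r$, and to every non-empty patch of
a Grassmannian Schubert variety with at most two corners.
\end{theorem}

Here we have used that the degree of a syzygy is its total degree in the rows. On
$L(\nu)_p\otimes\C_\sigma\otimes\C_\tau$ this is $p+|\tau|$.

With two rank conditions, the formula becomes multiplicity-free.

\begin{corollary}\label{cor:two}
Let $0\le r\le a<m$ and $0\le s\le b<n$, and put $k=\min(r,s)$. Let $Y$ consist of the
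matrices whose first $a$ rows have rank at most $r$ and whose first $b$ columns have rank
at most $s$. For partitions $\lambda$ and $\mu$ with at most $a-r$ and $b-s$ parts, put
\begin{align*}
A_\lambda&=\{\lambda_i-i+k+1-r:i\in[a-r]\},&J&=\{k-r+1,\dots,0\},\\
B_\mu&=\{\mu_i-i+k+1-s:i\in[b-s]\},&J'&=\{k-s+1,\dots,0\}.
\end{align*}
Then
\[
\Tor_*^R(\C[Y],\C)\cong\bigoplus_{\lambda,\mu,\nu}
\Sc_{\lambda^t}F'\otimes\Sc_{\mu^t}E'\otimes L(\nu),
\]
where $A_\lambda\cap J=B_\mu\cap J'=\emptyset$ and $\nu$ is adapted to
$(A,B)=(A_\lambda\cup J,B_\mu\cup J')$. The summand lies in the strand
$\inv(J,A_\lambda)+\inv(J',B_\mu)+d(\nu;A,B)$, and $L(\nu)_p$ gives syzygies of degree
$p+|\mu|$.
\end{corollary}

\begin{proof}
Here $U_j=U_n$ for all $j>b$. In the proof of Theorem~\ref{thm:stepone}, replace (P) by
the Cauchy formula
$\bigwedge^\bullet(U_n\otimes F')=\bigoplus\Sc_\lambda U_n\otimes\Sc_{\lambda^t}F'$, and
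do likewise for the rows. Then apply Proposition~\ref{prop:coh}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Let $m=n=4$ and $w=(2,5,6,8)$, which lies in no $\mathcal W_r$.
Corollary~\ref{cor:two} applies with $a=b=2$ and $r=s=1$. We have $A=\{\lambda\}$ and
$B=\{\mu\}$ with $0\le\lambda,\mu\le2$, and each $L(\nu)$ is repeated
$\binom2\lambda\binom2\mu$ times. The table lists the summands with $\lambda\ge\mu$; the
others follow by symmetry.
\[
\begin{array}{c|cc|c|c|l|l}
(\lambda,\mu)&\nu_E&\nu_F&\text{free cap}&j&\dim L(\nu)_p&i\\\hline
(0,0)&\{0,1\}&\{0,1\}&(-2,1)&0&1&0\\
(0,0)&\{1,2\}&\{1,2\}&(-1,2)&1&1&1\\
(1,0)&\{1,2\}&\{0,2\}&(-1,2)&1&2,2&1,2\\
(2,0)&\{1,2\}&\{0,1\}&(-1,1)&1&1,4,3&1,2,3\\
(1,1)&\{1,2\}&\{1,2\}&(-1,2)&1&1&2\\
(1,1)&\{2,3\}&\{2,3\}&(0,3)&2&1&3\\
(2,1)&\{2,3\}&\{1,3\}&(0,3)&2&2,2&3,4\\
(2,2)&\{1,2\}&\{1,2\}&(0,1)&2&1&2\\
(2,2)&\{1,3\}&\{1,3\}&(0,1)&2&4,6,4&3,4,5\\
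(2,2)&\{2,3\}&\{2,3\}&(0,3)&2&1&4
\end{array}
\]
The minimal free resolution is therefore
\[
0\to R(-7)^4\to R(-6)^{15}\to
\begin{matrix}R(-4)^6\\\oplus\\R(-5)^{16}\end{matrix}\to
\begin{matrix}R(-3)^{20}\\\oplus\\R(-4)\end{matrix}\to R(-2)^{11}\to R .
\]
The numerator of the Hilbert series is $(1-t)^5(1+5t+4t^2)$, in agreement with the
codimension being $5$.
\end{example}

\begin{example}
For $m=n=3$ and $w=(2,4,6)$, only $\lambda,\mu\le1$ contribute, each once. The table
gives $0\to R(-5)\to R(-3)^5\to R(-2)^5\to R$. These are the Betti numbers of the five
Pfaffians of a $5\times5$ skew-symmetric matrix.
\end{example}

\section{Arbitrary Schubert singularities}\label{sec:all}

The \emph{independence complex} $\Delta(\Gamma)$ of a finite simple graph $\Gamma$
consists of the sets of vertices that contain no edge. The barycentric subdivision of any
finite simplicial complex has this form. If $\Gamma$ has an isolated vertex, then
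$\Delta(\Gamma)$ is a cone, so we exclude that case.

\begin{theorem}\label{thm:universal}
Let $\Gamma$ be a graph with $e\ge1$ edges and no isolated vertex. One can construct in
polynomial time integers $m,n=O(e^4)$ and $c$, a sequence $w$, a block-diagonal product of
general linear groups $H\subseteq\GL_m\times\GL_n$ preserving $Y(w)$, and the highest
weight of an irreducible $H$-module $\Pi$, such that
\[
\Hom_H\bigl(\Pi,\Tor^R_{c-i}(\C[Y(w)],\C)\bigr)\cong\widetilde H^i(\Delta(\Gamma);\C)
\qquad\text{for all }i.
\]
\end{theorem}

This is the combination of Propositions~\ref{prop:embed} and~\ref{prop:graph} below. Let
$T$ be the diagonal torus of $\GL(E)$.

\begin{proposition}\label{prop:embed}
Let $k\ge1$ and let $X\subseteq\Gr(a-k,E)$ be a Schubert variety. Let $\lambda$ and
$\delta$ be partitions with at most $a-k$ and $k$ parts, and let $\gamma$ be a weight of
$T$. Put $b=k+\delta_1$, $n=b+\lambda_1$, $m=a+n$ and
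$H=T\times\GL(E')\times\GL(F)\times\GL(F')$. Then there are explicit $w$ and $\Pi$ with
\[
\Hom_H\bigl(\Pi,\Tor^R_i(\C[Y(w)],\C)\bigr)\cong
H^{|\lambda|+\delta_1^2-i}(X,\Sc_\lambda U\otimes\Sc_\delta Q)_\gamma
\qquad\text{for all }i.
\]
\end{proposition}

\begin{proof}
On $X\times\Gr(b-k,F)$ take $\xi=\xi_0\oplus(U\otimes F')\oplus(E'\otimes U')$. A matrix
annihilates a fibre of $\xi$ if and only if $\rk D[m,b]\le k$ and the left kernel of
$D[a,n]$ contains a point of $X$. If $X=X(u)$, the latter condition says that
$\rk D[u_i,n]\le u_i-i$ for all $i$. By Section~\ref{sec:patch}, these matrices form some
$Y(w)$.

The hypotheses of Theorem~\ref{thm:KLW} hold on all of $\mathcal G$, by
Proposition~\ref{prop:model}. The bundle $\Sym\eta$ is a sum of bundles
$\Sc_\kappa Q\otimes\Sc_{\kappa'}Q'$ for partitions $\kappa,\kappa'$. Each $\Sc_\kappa Q$
is the direct image of a globally generated line bundle on the full flag variety. So the
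facts recalled in Section~\ref{sec:patch}, applied to the preimage of $X$, show that the
hypotheses persist on $X\times\Gr(b-k,F)$.

Write $\Sc_\delta Q=Q(I)$, so that $I\subseteq[b]$. Put $B=[b]\setminus I$ and write
$U'(B)=\Sc_\mu U'$; then $\mu$ is a partition with $\mu_1\le b$. By (B), the cohomology of
$Q'(I)\otimes U'(B)$ is $F([b])=(\det F)^{\delta_1}$. Hence $|\delta|+|\mu|=b\delta_1$. Let
\[
\Pi=\C_\gamma\otimes\Sc_{\mu^t}E'\otimes(\det F)^{\delta_1}\otimes\Sc_{\lambda^t}F'.
\]
By the Cauchy formula and the action of the centre of $\GL(F)$, its multiplicity in
$\cT^j(Y(w))$ is that of $\C_\gamma\otimes(\det F)^{\delta_1}$ in
\[
H^j\bigl(X\times\Gr(b-k,F),\ \Sc_\lambda U\otimes U'(B)\otimes\textstyle\bigwedge^{|\delta|}\xi_0\bigr).
\]
The bundle $\bigwedge^{|\delta|}\xi_0$ has a right resolution with terms
$\bigwedge^{|\delta|-l}(E\otimes F)\otimes\Sym^l(Q\otimes Q')$ for $0\le l\le|\delta|$. The
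set $I$ consists of the $k$ smallest positive integers outside $B$. So every other
$k$-subset $I'\subset\Z_{>0}$ with $\|I'\|\le|\delta|$ meets $B$. By (C) and (B), only
$Q(I)\otimes Q'(I)$ contributes, with shift $\|I\|+\inv(I,B)=k\delta_1$. The displayed
group is thus
$H^{j-k\delta_1}(X,\Sc_\lambda U\otimes\Sc_\delta Q)\otimes(\det F)^{\delta_1}$. Finally,
$\Pi$ lies in degree $i+j=b\delta_1+|\lambda|$.
\end{proof}

We need a standard localization lemma; compare~\cite[Section~2]{Te}. Let $T$ act on a
smooth projective variety $\mathcal M$, and let $\rho$ be a one-parameter subgroup. For a
component $Z$ of the fixed locus of $\rho$, split its normal bundle as
$\cN_+\oplus\cN_-$ according to the sign of the $\rho$-weights.

\begin{lemma}\label{lem:loc}
Let $\mathcal F$ be a bounded complex of equivariant vector-bundles on $\mathcal M$, and
$\gamma$ a weight. Then $R\Gamma(\mathcal M,\mathcal F)_\gamma$ is a finite iterated
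extension of the complexes
\[
R\Gamma\bigl(Z,\ \mathcal F|_Z\otimes\det\cN_+\otimes\Sym^p\cN_+\otimes\Sym^q\cN_-^*\bigr)_\gamma[-\rk\cN_+],
\]
one for each $Z$ and each $p,q\ge0$.
\end{lemma}

\begin{proof}
By~\cite{BB}, $\mathcal M$ has a filtration by closed invariant subsets whose differences
are the cells $\{x:\lim_{u\to\infty}\rho(u)x\in Z\}$. So $R\Gamma(\mathcal M,\mathcal F)$ is
an iterated extension of the local cohomology complexes along the cells. Each cell is smooth
and affine over $Z$. Its normal bundle $\cN$ restricts to $\cN_+$ on $Z$, and the normal
bundle of $Z$ in the cell is $\cN_-$. The local cohomology sheaf of $\cO$ along the cell
lies in degree $\rk\cN$ and is filtered by order of pole, with quotients
$\det\cN\otimes\Sym^p\cN$. Filter these by the powers of the ideal of $Z$. The
$\rho$-weights tend to $+\infty$ with $p+q$, so both filtrations are finite in weight
$\gamma$.
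\end{proof}

\begin{proposition}\label{prop:graph}
Let $\Gamma$ be as in Theorem~\ref{thm:universal}, and put $k=2e$ and $a=2k$. There are an
explicit Schubert variety $X\subseteq\Gr(k,E)$, partitions $\lambda,\delta$ with parts
$O(e^4)$, a weight $\gamma$ and an integer $c'$ such that
\[
H^{c'+i}(X,\Sc_\lambda U\otimes\Sc_\delta Q)_\gamma\cong\widetilde H^i(\Delta(\Gamma);\C)
\qquad\text{for all }i.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the variety.} Let the vertex set be $[t]$. Number the half-edges
$h=1,\dots,k$, and let $v(h)$ be the vertex of $h$. Do this so that $2g-1$ and $2g$ form the
$g$th edge and $v(2g)<v(2g-1)$. Write $E=\bigoplus_hE_h$ with $E_h=\langle y_h,z_h\rangle$,
and put
\[
E^v=\bigoplus_{v(h)\le v}E_h,\qquad \hat E^v=E^{v-1}+\langle y_h:v(h)=v\rangle .
\]
Identify the $y_h,z_h$ with $e_1,\dots,e_a$ in such a way that these subspaces belong to the
standard flag.

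The chains $0=U_0\subset U_1\subset\dots\subset U_t$ with $U_v\subseteq E^v$ and
$\dim U_v=\frac12\dim E^v$ form a tower of Grassmann bundles. Let $\theta_v$ be the
determinant of $U_v/U_{v-1}\to E^v/\hat E^v$, and let $\tilde X$ be the common zero scheme of
the $\theta_v$. It is a tower of locally trivial bundles whose fibres are Schubert divisors
in Grassmannians. So $\tilde X$ is a variety with rational singularities, and the Koszul
complex $\mathcal K$ of the $\theta_v$ resolves its structure sheaf.

The image $X$ of $\tilde X$ under $U_\bullet\mapsto U_t$ is irreducible and Borel-stable,
hence a Schubert variety. The map $\tilde X\to X$ is birational, because the open condition
$U_v=U_t\cap E^v$ for all $v$ holds at $U_t=\langle y_1,\dots,y_k\rangle$. Both varieties have
rational singularities, so the cohomology of a bundle on $X$ can be computed on $\tilde X$.

\emph{Step 2: the bundle and the weight.} Let
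$\Omega=\{(h,h'):h<h',\ v(h)\le v(h')\}$ and $\Lambda=4k^3$. For $h\in[k]$ put
\[
\omega_h=\Lambda h+\#\{h':(h',h)\in\Omega\},\qquad
\omega_{k+h}=\Lambda h-\#\{h':(h,h')\in\Omega\}.
\]
Then $\lambda=(\omega_k,\dots,\omega_1)$ and $\delta=(\omega_{2k},\dots,\omega_{k+1})$ are
partitions. Let $\gamma_0$ be the weight of $\bigotimes_h(\det E_h)^{\Lambda h}$, let
$\gamma_1$ be the weight of $\bigotimes_gy_{2g-1}\otimes z_{2g}^*$, and put
$\gamma=\gamma_0+\gamma_1$.

Let $\mathcal M$ be the smooth projective variety of pairs consisting of a chain $U_\bullet$
and a complete flag $W_\bullet$ in $E$ with $W_k=U_t$. Put
$\mathcal L=\bigotimes_i(W_i/W_{i-1})^{\omega_i}$. By Step 1 and the Borel--Weil theorem,
\[
R\Gamma(X,\Sc_\lambda U\otimes\Sc_\delta Q)=R\Gamma(\mathcal M,\mathcal L\otimes\mathcal K).
\]

\emph{Step 3: only one fixed component contributes.} Apply Lemma~\ref{lem:loc} with $\rho$
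acting on $E_h$ with weight $-h$. The $\rho$-weight of $\gamma$ is $-2\Lambda\sum h^2+e$. At
a fixed point, $W_i/W_{i-1}$ has weight $-\phi(i)$, where $\phi:[2k]\to[k]$ takes each value
twice. Unless $\phi(h)=\phi(k+h)=h$ for all $h$, the rearrangement inequality gives
\[
\sum_hh\bigl(\phi(h)+\phi(k+h)\bigr)\le2\sum_hh^2-1 .
\]
In that case $\mathcal L$ has weight at least $-2\Lambda\sum h^2+\Lambda-2k^3$. The terms of
$\mathcal K$ have weights at least $-k^2$, and the remaining factors in the lemma have
non-negative weights. Since $\Lambda-2k^3-k^2>e$, such components contribute nothing.

There remains the component $Z=\prod_h\mathbb P(E_h)$. A tuple of lines $L_h\subset E_h$
corresponds to the point
\[
W_h=L_1+\dots+L_h,\qquad W_{k+h}=W_k+E_1+\dots+E_h,\qquad U_v=W_k\cap E^v .
\]

\emph{Step 4: its contribution.} Near $Z$, the variety $\mathcal M$ is the variety of flags
with $\dim W_k\cap E^v=\frac12\dim E^v$ for all $v$. Its tangent space is
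$(\mathfrak q+\mathfrak p)/\mathfrak b$, where $\mathfrak q$, $\mathfrak p$ and $\mathfrak b$
are the stabilizers in $\mathfrak{gl}(E)$ of $E^\bullet$, $W_k$ and $W_\bullet$. At a point of
$Z$, all three split along the blocks $\Hom(E_{h'},E_h)$. Such a block lies in $\mathfrak q$ if
$v(h)\le v(h')$, and meets $\mathfrak q$ in zero otherwise.

The block has positive weight when $h<h'$. In that case both $\mathfrak p$ and $\mathfrak b$
meet it in the maps that send $L_{h'}$ into $L_h$. Hence
\[
\cN_+=\bigoplus_{(h,h')\in\Omega}\Hom(L_{h'},E_h/L_h),\qquad
\mathcal L|_Z\otimes\det\cN_+=\cO_Z\otimes\C_{\gamma_0}.
\]
For $(h,h')=(2g-1,2g)$, the opposite block $\Hom(E_h,E_{h'})$ lies in $\mathfrak q$ and meets
$\mathfrak b$ in $\Hom(E_h/L_h,L_{h'})$. The corresponding summand of $\cN_-^*$ is
\[
\zeta_g=\ker\bigl(E_h\otimes E_{h'}^*\to(E_h/L_h)\otimes L_{h'}^*\bigr).
\]

Consider the subtorus of $T$ that scales each $E_h$ separately, by a character $\chi_h$. It acts
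trivially on $Z$ and on $\mathcal K|_Z$. Its weights on $\cN_+\oplus\cN_-^*$ have the form
$\chi_h-\chi_{h'}$ with $h<h'$. The weight $\gamma_1$ restricts to
$\sum_g(\chi_{2g-1}-\chi_{2g})$, and this is its only expression as a sum of such weights. Also
$(2g-1,2g)\notin\Omega$. So only $p=0$, $q=e$ contributes in Lemma~\ref{lem:loc}, and
\[
R\Gamma(\mathcal M,\mathcal L\otimes\mathcal K)_\gamma\cong
R\Gamma(Z,\ \mathcal K|_Z\otimes\zeta_1\otimes\dots\otimes\zeta_e)_{\gamma_1}[-|\Omega|].
\]

\emph{Step 5: the graph.} Let $D_h\subset Z$ be the divisor $L_h=\langle y_h\rangle$. The
section $\theta_v|_Z$ has divisor $\sum_{v(h)=v}D_h$. So $\mathcal K|_Z$ has one term
$\cO(-\sum_{v(h)\in C}D_h)$, in degree $-|C|$, for each $C\subseteq[t]$. Its differentials are
the inclusions, with Koszul signs.

Fix an edge $(h,h')=(2g-1,2g)$ and work on $\mathbb P(E_h)\times\mathbb P(E_{h'})$. The map
defining $\zeta_g$ is an isomorphism on cohomology, so $\zeta_g$ has no cohomology. Now twist by
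$-D_h$, by $-D_{h'}$, or by both. The trivial bundle then has no cohomology. So the twist of
$\zeta_g$ has only $H^1$, and this is the space of sections of $(E_h/L_h)\otimes L_{h'}^*$ that
vanish on the chosen divisors. The section $y_h\otimes z_{h'}^*$ vanishes on both divisors. In
all three cases it spans the required weight space, compatibly with the inclusions.

By the K\"unneth formula, the term indexed by $C$ contributes one dimension, in $H^e$, if $C$
meets every edge. Otherwise it contributes nothing. Now $C$ meets every edge exactly when
$[t]\setminus C$ is a face of $\Delta(\Gamma)$. We obtain the augmented cochain complex of
$\Delta(\Gamma)$, with the faces of dimension $i$ in degree $e-t+1+i$. Take
$c'=|\Omega|+e-t+1$.
\end{proof}

This proves Theorem~\ref{thm:universal}, with $c=|\lambda|+\delta_1^2-c'$.

A function lies in $\mathsf{GapP}$ if it is a difference of two $\#\mathsf P$ functions, that
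is, a signed count of objects of polynomial size that can be recognized in polynomial time. This
is what we mean by a combinatorial formula with signs.

\begin{corollary}\label{cor:hard}
Suppose that the $\Z^{m+n}$-graded Betti numbers of the $Y(w)$, with all data written in unary,
form a function in $\mathsf{GapP}$. Then $\mathsf{PP}=\mathsf{PSPACE}$.
\end{corollary}

\begin{proof}
By Weyl's character formula, the multiplicity of $\Pi$ is a signed sum of multigraded Betti
numbers over the Weyl group of $H$. The class $\mathsf{GapP}$ is closed under such sums, and
positivity of a $\mathsf{GapP}$ function is decidable in $\mathsf{PP}$~\cite{FFK}. By
Theorem~\ref{thm:universal}, one could then decide in $\mathsf{PP}$ whether
$\widetilde H^i(\Delta(\Gamma);\C)\ne0$, given $\Gamma$ and $i$. On passing to the complementary
graph this becomes the clique homology problem, which Rudolph~\cite{Ru} has shown to be
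$\mathsf{PSPACE}$-complete. Finally, $\mathsf{PP}\subseteq\mathsf{PSPACE}$.
\end{proof}

\section{Further remarks}\label{sec:rem}

\subsection*{Grassmannians of three-dimensional subspaces}
If $X(w)\subseteq\Gr(3,\C^N)$ has three corners, then it lies in $\Gr(3,\C^{w_3})$, where it has
two. In each chart that meets it, the smaller Grassmannian is cut out by variables. So
Theorem~\ref{thm:main}, tensored with a Koszul complex, covers every patch of every Schubert
variety in $\Gr(3,\C^N)$.

\subsection*{What remains open}
Like the main theorem of~\cite{KLSS}, Theorem~\ref{thm:main} gives the modules of the resolution
but not the differentials. Theorem~\ref{thm:universal} concerns equivariant Betti numbers, and
we do not prove a similar statement for the singly graded ones. The number of corners in its
proof grows with the graph. It therefore leaves open whether there is a formula for each fixed
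number of corners, the first case being three.

\end{document}
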